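# Two lists of size two in planar graphs: the Alon–Tarsi version and a two-edge theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Postle and Thomas proved that a plane graph is colourable from lists of size 5 at inner vertices and size 3 at outer vertices, even if two outer vertices have lists of size only 2. We strengthen this in two directions. First, the graph polynomial contains a monomial witnessing the theorem, so the theorem also holds for online list colouring. This answers a question of Gordinowicz and Twardowski. Second, with lists of sizes 5 and 3, one may forbid any five colourings on two outer edges; the Postle–Thomas theorem corresponds to four forbidden colourings of a special form. Both results follow from one theorem about ideals in a six-dimensional algebra.

## 1. Introduction

Graphs are finite and simple. Throughout, $G$ is a plane graph whose outer face is bounded by a cycle $C$. Vertices on the outer face are *outer*, and the others are *inner*. A list assignment is *standard* if outer lists have size at least 3 and inner lists have size at least 5.

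We regard vertices as real variables. The *graph polynomial*, defined up to sign, is
$$P_G=\prod_{uv\in E(G)}(u-v).$$
A monomial is *admissible* if its exponents are at most 2 at outer vertices and at most 4 at inner vertices. If $P_G$ contains $\prod v^{d(v)}$ with nonzero coefficient, then $G$ is colourable from any lists of sizes $d(v)+1$ [1, 2]. It is also paintable, that is, online list colourable, with these sizes [9].

### Previous results

Thomassen [10] proved that, for standard lists, every colouring of an edge of $C$ extends to $G$. Postle and Thomas [7] proved Hutchinson's conjecture [6] that $G$ remains colourable when any two outer lists have size 2. In [8] they characterised the obstructions when these two lists have sizes 1 and 2. To do so, they studied how special sets of colourings, called governments and confederacies, propagate from one outer edge to another.

Zhu proved the polynomial version of Thomassen's theorem.

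**Theorem Z** (Zhu [11, Theorem 2]). *If $H$ is any plane graph and $ab$ is an edge on its outer face, then $P_{H-ab}$ contains an admissible monomial in which neither $a$ nor $b$ occurs.*

Gordinowicz and Twardowski [4] proved polynomial versions of the two Postle–Thomas theorems for **outerplanar** graphs. In their concluding section they asked whether this can be extended, at least partially, to planar graphs. Their later paper [5] concerns three consecutive precoloured vertices. To our knowledge the question has remained open.

### New results

**Theorem 1.** *For any distinct $u,v\in V(C)$, the polynomial $P_G$ contains an admissible monomial with exponent at most 1 at both $u$ and $v$. In particular, the theorem of [7] holds for online list colouring.*

*Moreover, if $uu'\in E(C)$ and $v\ne u'$, then $P_G$ contains an admissible monomial with exponent at most 1 at $v$ and exponent 0 at one of $u,u'$.*

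The next theorem strengthens [7] within ordinary list colouring. A colouring of an edge means a colouring of its two ends.

**Theorem 2.** *Let $L$ be a standard list assignment and let $e,e'\in E(C)$.*

1. *Let $X$ and $X'$ be arbitrary sets of colourings of $e$ and $e'$, with $|X|+|X'|\le5$. Then $G$ has an $L$-colouring whose restriction to $e$ is not in $X$ and whose restriction to $e'$ is not in $X'$.*
2. *There are six $L$-colourings of $G$ that are pairwise distinct on $e$ and pairwise distinct on $e'$.*

Both numbers are best possible, because an edge with two equal lists of size 3 has only six colourings. Families of six colourings were used for graphs of treewidth two by Bradshaw, Masařík and Stacho [3].

Theorem 2 contains both earlier existence theorems.

- For Thomassen's theorem, give both ends of $e$ the same list of size 3, containing the two prescribed colours. Forbid the other five colourings.
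- For [7] with $u,v$ non-adjacent, choose edges $uu'$ and $vv'$ of $C$, and shrink $L(u')$ and $L(v')$ to size 3. Add to $L(u)$ a colour of $L(u')\setminus L(u)$, and forbid the two proper colourings of $uu'$ that use it at $u$. Do the same at $v$. This forbids only four colourings. The adjacent case follows from Thomassen's theorem.

To state the result behind Theorems 1 and 2, let $J_G$ be the ideal generated by $v^3$ for outer $v$ and $v^5$ for inner $v$. Put
$$\operatorname{Ann}G=\{f\in\mathbb R[V(G)]: fP_G\in J_G\}.$$
Thus $f\notin\operatorname{Ann}G$ means that $fP_G$ contains an admissible monomial. For an edge $ab$ of $C$, define
$$A_{ab}=\mathbb R[a,b]/(a^3,\ a^2+ab+b^2).$$
This graded algebra has dimension 6 and is symmetric in $a$ and $b$. Its defining relations lie in $\operatorname{Ann}G$, since $(a-b)(a^2+ab+b^2)=a^3-b^3$. The following statement therefore does not depend on the choice of representatives.

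**Theorem 3 (two-edge theorem).** *Let $e,e'\in E(C)$, and let $I\subseteq A_e$ and $I'\subseteq A_{e'}$ be homogeneous ideals with $\dim_{\mathbb R}I+\dim_{\mathbb R}I'\ge7$. Then $ff'\notin\operatorname{Ann}G$ for some $f\in I$ and $f'\in I'$.*

The other half of the question of [4] has a negative answer: the characterisation in [8] does not carry over to the graph polynomial.

**Proposition 4.** *There is a plane graph $G$ on seven vertices, with outer vertices $u,b$, that has the following properties. It is colourable from all lists of size 1 at $u$, size 2 at $b$, and standard sizes elsewhere. However, $P_G$ contains no admissible monomial with exponent 0 at $u$ and exponent at most 1 at $b$.*

Propagating information across chords is an idea from [8]. The elements $a^2$ and $ab$ of $A_{ab}$ play the roles of the dictatorships and democracies of that paper. The key reduction in [7] depends on comparing actual lists, and we replace it with the induction in Section 4.

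## 2. Algebraic tools

**Elimination.** Let $W$ be a set of variables. Suppose an ideal $J$ is generated by powers $w^{k(w)}$ for $w\in W$, together with polynomials not involving $W$. Expand a polynomial $F'$ in the variables of $W$. A *$W$-coefficient* of $F'$ is the coefficient of a monomial whose exponent at each $w$ is less than $k(w)$.

If $F$ does not involve $W$, comparison of coefficients gives
$$FF'\in J\iff Fc\in J\text{ for every $W$-coefficient $c$ of }F'. \tag{E}$$
So in a relation $FF'\in J$ we may replace $F'$ by any member of the ideal generated by its $W$-coefficients. We call this *eliminating $W$*.

We also cancel powers of variables. For example, suppose $x$ is inner in $G$ and outer in a subgraph $G'$, while the other vertices of $G'$ keep their status. Then for $F\in\mathbb R[V(G')]$ we have $x^2F\in J_G$ if and only if $F\in J_{G'}$.

Write $\sigma_{ab}=a^2b$. In $A_{ab}$ we have
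$$b^3=0,\qquad \sigma_{ab}=-\sigma_{ba},\qquad a^2=-b(a+b). \tag{1}$$
In particular, both $b$ and $a+b$ divide $a^2$.

**Lemma 5.** *Let $A=A_{ab}$, with graded parts $A_0,\dots,A_3$.*

- (a) *The pairing sending $(f,g)$ to the coefficient of $\sigma_{ab}$ in $fg$ is nondegenerate. Every nonzero ideal contains $\sigma_{ab}$, and the annihilator of an ideal $I$ has dimension $6-\dim I$.*
- (b) *The product of two nonzero linear forms is nonzero. A nonzero linear form generates an ideal of dimension 4 containing $A_2$.*
- (c) *A homogeneous ideal contains $A_2$ if its dimension is at least 3. It contains a nonzero linear form if its dimension is at least 4, and all of $A_1$ if its dimension is at least 5.*

*Proof.* The graded parts have bases $\{1\}$, $\{a,b\}$, $\{a^2,b^2\}$ and $\{\sigma_{ab}\}$. Nondegeneracy follows from $a^3=0$ and (1). The annihilator of an ideal is its orthogonal complement, which gives the rest of (a).

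The polynomial $a^2+ab+b^2$ is irreducible over $\mathbb R$. Hence multiplication by a nonzero linear form is a bijection $A_1\to A_2$, which gives (b). Part (c) follows from (b) and the dimensions $1,2,2,1$. ∎

**Lemma 6.**

- (a) *For $ab\in E(C)$ we have $\sigma_{ab}P_G\equiv\pm a^2b^2P_{G-ab}\pmod{J_G}$, and $\sigma_{ab}\notin\operatorname{Ann}G$.*
- (b) *If $G$ is a triangle $abc$, then $a+b+c\in\operatorname{Ann}G$, and the natural map $A_{ab}\to\mathbb R[a,b,c]/\operatorname{Ann}G$ is an isomorphism.*

*Proof.* The congruence in (a) is immediate, and Theorem Z then gives the second assertion. For (b), the polynomial $(a+b+c)P_G$ is, up to sign, the determinant with rows $(1,v,v^3)$ for $v=a,b,c$. It therefore lies in $J_G$, so the map is surjective. It is injective by (a) and Lemma 5(a). ∎

**Lemma 7.** *Let a chord $ab$ of $C$ split $G$ into $G_1$ and $G_2$, both containing $ab$.*

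- (a) *If $g\in\operatorname{Ann}G$ involves only vertices of $G_1$, then $g\in\operatorname{Ann}G_1$.*
- (b) *Suppose Theorem 3 holds for $G_2$. Let $e'$ be an edge of $C$ in $G_2$, and let $I'\subseteq A_{e'}$ be a homogeneous ideal. Then there is a homogeneous ideal $I^*\subseteq A_{ab}$ with $\dim I^*\ge\dim I'$ such that, for all $g\in\mathbb R[V(G_1)]$,*
$$gI'\subseteq\operatorname{Ann}G\ \Longrightarrow\ gI^*\subseteq\operatorname{Ann}G_1.$$

*Proof.* Put $W=V(G_2)\setminus\{a,b\}$. By Theorem Z and homogeneity, some $W$-coefficient of $P_{G_2-ab}$ is a nonzero constant. Eliminating $W$ proves (a).

For (b), let $I^*$ be generated by the $W$-coefficients of the polynomials $f'P_{G_2-ab}$, where $f'$ ranges over homogeneous polynomials representing elements of $I'$. The implication follows from (E).

Let $K$ be the annihilator of $I^*$ in $A_{ab}$, which is a homogeneous ideal. For $\kappa\in K$ and each of the coefficients $c$ above, we have $\kappa c(a-b)\in(a^3,b^3)$. By (E), $KI'\subseteq\operatorname{Ann}G_2$. Theorem 3 for $G_2$ now gives $\dim I'\le6-\dim K=\dim I^*$. ∎

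## 3. Lean graphs

Call $G$ *lean* if all its inner faces are triangles and no cycle of length at most 4 has a vertex in its interior.

**Lemma 8.** *It suffices to prove Theorem 3 for lean graphs.*

*Proof.* Adding edges inside $C$ can only enlarge $\operatorname{Ann}G$, so we may triangulate the interior. We then use a short-cycle argument that also appears in [5, Section 3].

Suppose a cycle $D$ of length at most 4 has a nonempty set $W$ of vertices inside it. Let $Q$ be the product of the factors of $P_G$ for edges meeting $W$. Take an edge $ab$ of $D$, and put $H=G[W\cup\{a,b\}]$. Setting the variables of $D$ to zero turns $Q$ into
$$\pm P_{H-ab}\big|_{a=b=0}\prod_{w\in W}w^{n(w)},$$
where $n(w)\le2$ counts the neighbours of $w$ in $D-\{a,b\}$. If $n(w)>0$, then $w$ is outer in $H$.

By Theorem Z and homogeneity, $Q$ therefore has a nonzero constant $W$-coefficient. So every member of $\operatorname{Ann}G$ involving only outer vertices belongs to $\operatorname{Ann}(G-W)$. Delete $W$, triangulate again, and repeat. The process ends because the number of vertices decreases. ∎

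The chords of the outer cycle cut a lean graph into chordless lean graphs, which we call its *pieces*. A chordless lean graph other than a triangle is an *atom*. We use the following elementary facts about an atom.

- Its outer cycle has length at least 5, and every outer vertex has degree at least 3.
- Deleting an outer vertex $v$ gives a lean graph. In the outer cycle, $v$ is replaced by the path of its inner neighbours.
- Two consecutive outer vertices of degree 3 have the same inner neighbour $x$. Deleting both gives a lean graph that is not a triangle and whose chords are all incident with $x$.

A *spine* of a lean graph is a path $szt$ on its outer cycle such that every chord is incident with $z$. Given a spine, list the outer neighbours of $z$ in order as
$$s=y_0,\ y_1,\ \dots,\ y_r=t.$$
The pieces are then $H_1,\dots,H_r$, where $y_{i-1}zy_i$ is a path on the outer cycle of $H_i$. We use this notation whenever a spine is specified.

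An *edge form* is a nonzero linear form $\alpha a+\beta b$, where $ab$ is an edge of the outer cycle. Its *support* is the set of vertices with nonzero coefficient, and it *avoids* all other vertices. Every edge form of a lean graph is an edge form of one of its pieces.

For a path $azb$ on the outer cycle, let $T(G;azb)\subseteq\mathbb R[a,z,b]$ be the ideal generated by the $W$-coefficients of $P_{G-az-zb}$. Here $W=V(G)\setminus\{a,z,b\}$, with the exponent bounds of $J_G$. For a triangle, this ideal is $(a-b)$.

## 4. Proof of Theorem 3

**Proposition 9.** *Let $G$ be lean. Then the following statements hold.*

**(P1)** *Let $G$ be an atom, let $pq\in E(C)$, and let $\ell$ be an edge form avoiding $p$ and $q$. If $\sigma_{pq}\ell\in\operatorname{Ann}G$, then $\deg p=\deg q=3$.*

**(P2)** *If $G$ is an atom and $azb$ is a path on $C$, then $a+z$ and $b+z$ belong to $T(G;azb)$.*

**(P3)** *Let $G$ be an atom, let $szt$ be a path on $C$, and let $\ell$ be an edge form avoiding $z$. Then neither $z^2\ell$ nor $st\ell$ belongs to $\operatorname{Ann}G$.*

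**(P4)** *Let $szt$ be a spine, let $\ell$ be an edge form avoiding $z$, and let $\lambda\in\{s,s+z\}$. Then $\lambda z\ell$ and $\lambda t\ell$ do not both belong to $\operatorname{Ann}G$.*

**(P5)** *Let $szt$ be a spine and let $\ell$ be an edge form avoiding $z$. If $G$ is not a triangle, then $st\ell P_G\notin J'$, where $J'$ is obtained from $J_G$ by replacing the generator $z^3$ with $z^4$.*

**(P6)** *If $G$ is an atom and $pq,p'q'$ are disjoint edges of $C$, then $\sigma_{pq}p'$ and $\sigma_{pq}q'$ do not both belong to $\operatorname{Ann}G$.*

**(P7)** *Theorem 3 holds for $G$.*

We use induction on $|V(G)|$. Assume all seven statements for smaller lean graphs. We prove them for $G$ in the order listed, after recording two consequences of the induction hypothesis.

Let $H$ be a triangle or an atom smaller than $G$, and let $yzy'$ be a path on its outer cycle. By (P2), or directly if $H$ is a triangle,
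$$y-y'\in T(H;yzy'). \tag{2}$$

**Peeling $H$.** Let $J$ be generated by powers of variables, with the same powers as $J_H$ on $V(H)$. Suppose $F$ is divisible by $z-y'$ and involves no vertex of $H$ except $z$ and $y'$. Then
$$\lambda F P_{H-zy'}\in J\ \Longrightarrow\ \lambda'F\in J \tag{3}$$
for each of the pairs $(\lambda,\lambda')=(y,\ y'+z)$, $(y+z,\ y')$ and $(z,\ z)$.

Indeed, (E) and (2) give $\lambda F(y-z)(y-y')\in J$. This product contains the polynomial of the triangle $yzy'$ as a factor. By Lemma 6(b), we may substitute $-y'-z$ for $y$ in $\lambda$. Taking the coefficient of $y^2$ then proves (3).

### Proof of (P1)

Let $tpqb$ be a path on $C$. The vertices $t$ and $b$ are distinct and non-adjacent. The hypothesis says that
$$p^2q^2\ell P_{G-pq}\in J_G. \tag{4}$$
By symmetry, it suffices to exclude two cases.

**Case 1: $\deg p\ge4$ and $\deg q\ge4$.**

By symmetry we may assume that $\ell$ avoids $t$. We delete $t$ by Thomassen's reduction, in an ideal-theoretic form of Zhu's argument.

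Let $p,u_1,\dots,u_m,t'$ be the neighbours of $t$ in order, and write $\prod_i(t-u_i)=c_0+c_1t+\cdots$. The factor $p^2$ in (4) lets us replace $t-p$ by $t$. Eliminating $t$ from $t(t-t')\prod_i(t-u_i)$ gives the coefficients $-t'c_0$ and $c_0-t'c_1$. The ideal they generate contains
$$c_0(c_0-t'c_1)+c_1t'c_0=c_0^2=\prod_i u_i^2.$$
Hence $\sigma_{pq}\ell\in\operatorname{Ann}(G-t)$.

No chord of $G-t$ is incident with $p$ or $q$. A chord $pu_i$ would have $i\ge2$, and the triangle $ptu_i$ would have $u_1$ inside it. A chord $qu_i$ would give a 4-cycle $qptu_i$ in $G$. This cycle has no vertex inside it, which forces $\deg_G p\le3$.

Let $H$ be the piece of $G-t$ containing $pq$. Then $\deg_H q=\deg_G q\ge4$, so $H$ is an atom. We claim that $\sigma_{pq}\ell'\in\operatorname{Ann}H$ for some edge form $\ell'$ of $H$ avoiding $p$ and $q$.

If $\ell$ is supported in $H$, take $\ell'=\ell$ and apply Lemma 7(a) repeatedly. Otherwise $\ell$ is supported in the part cut off from $H$ by a chord $d$ lying on the outer cycle of $H$. Apply Lemma 7(b) to the four-dimensional ideal $(\ell)$. By Lemma 5(c), the resulting ideal contains a nonzero linear form $\ell'$ on $d$, and this form avoids $p$ and $q$. Lemma 7(a) removes the other parts, proving the claim.

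The claim contradicts (P1) for $H$.

**Case 2: $\deg p=3$ and $\deg q\ge4$.**

Let $z$ be the inner neighbour of $p$. The graph $G'=G-p$ has spine $tzq$, with $y_0=t$ and $y_r=q$. Put $H=H_r$ and $s=y_{r-1}$. Since $\deg_H q\ge3$, the piece $H$ is an atom.

Eliminating $p$ in (4) gives $q^2tz\ell P_{G'}\in J_G$. The factor $q^2$ lets us replace $z-q$ by $z$. Cancelling $z^2$, we obtain
$$q^2t\ell P_{G'-zq}\in J_{G'}. \tag{5}$$

Suppose first that $\ell$ is not supported in $H$. Then $r\ge2$, and $\ell$ is an edge form of $G_1=H_1\cup\dots\cup H_{r-1}$. We have $P_{G'-zq}=\pm P_{G_1}P_{H-sz-zq}$. By (P2) for $H$, we may replace $P_{H-sz-zq}$ in (5) by either $s+z$ or $q+z$. Taking coefficients of $q^2$ gives
$$t(s+z)\ell,\quad tz\ell\ \in\operatorname{Ann}G_1.$$
This contradicts (P4) for the spine $tzs$ of $G_1$.

Thus $\ell$ is supported in $H$. Peeling $H_1,\dots,H_{r-1}$ in (5) gives
$$\lambda q^2\ell P_{H-zq}\in J_H\qquad\text{for some }\lambda\in\{s,s+z\}. \tag{6}$$
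The edge $sz$ belongs to $H-zq$, and $\lambda$ divides $z^2$ in $A_{sz}$. Therefore $z^2q^2\ell P_{H-zq}\in J_H$, that is, $\sigma_{zq}\ell\in\operatorname{Ann}H$. The form $\ell$ avoids $z$ and $q$, so (P1) for $H$ gives $\deg_H z=\deg_H q=3$.

Let $w$ be their common inner neighbour in $H$. The graph $G''=H-\{z,q\}$ has spine $swb$ and is not a triangle. Moreover,
$$P_{H-zq}=\pm P_{G''}(z-s)(z-w)(q-w)(q-b).$$
Take the coefficient of $z^2q^2$ in (6).

- If $\lambda=s$, we obtain $swb\ell P_{G''}\in J_H$. After cancelling $w$, this contradicts (P5) for $G''$.
- If $\lambda=s+z$, we obtain $w^2b\ell P_{G''}\in J_H$. Thus $b\ell\in\operatorname{Ann}G''$, contradicting (P4) for the spine $bws$. ∎

### Proof of (P2)

Write $T=T(G;azb)$. We have
$$\sigma_{az}bP_G\equiv\pm a^2z^2b^2P_{G-az-zb}\pmod{J_G}.$$
If this is nonzero modulo $J_G$, then $P_{G-az-zb}$ contains an admissible monomial free of $a,z,b$. By homogeneity, $1\in T$, and we are done.

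Otherwise (P1) gives $\deg a=\deg z=3$. Let $x$ be their inner neighbour. The graph $G-z$ has spine $axb$, with $y_0=a$ and $y_r=b$. Its first piece is a triangle while $G-z$ is not, so $r\ge2$.

Let $J$ be generated by $T$ and the generators of $J_G$ for vertices other than $a,z,b$. By definition, $P_{G-az-zb}\in J$. Applying (E) and (2) to each piece of $G-z$ gives
$$\varphi(x)\prod_{i=1}^{r-1}(y_i-x)\prod_{i=1}^{r}(y_{i-1}-y_i)\in J, \tag{7}$$
where $\varphi(x)=(x-a)(x-z)(x-b)$.

Direct expansion shows that in
$$(y_1-y_0)(y_1-x)(y_1-y_2)(y_2-x)(y_2-y_3)$$
the coefficients of $y_1^2y_2^2$ and $y_1y_2^2$ are, respectively,
$$y_3-y_0\qquad\text{and}\qquad-(x^2+y_3x+y_0y_3). \tag{8}$$
If $r\ge4$, eliminating $y_1,y_2$ with the first coefficient gives a relation of the form (7) with $r-2$ in place of $r$. We may therefore assume that $r\in\{2,3\}$.

If $r=2$, the coefficient of $y_1^2$ gives $\varphi(x)(x+a+b)\in J$. Since $x$ is inner in $G$, we may take the coefficient of $x^4$. This gives $1\in T$.

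If $r=3$, the second coefficient in (8) gives $\varphi(x)(x^2+bx+ab)\in J$. Its coefficient of $x^4$ is $-(a+z)$. Hence $a+z\in T$, and by symmetry $b+z\in T$. ∎

### Proof of (P3)

Suppose $g\ell\in\operatorname{Ann}G$, where $g\in\{z^2,st\}$. Since $s$ and $t$ are non-adjacent, we may assume by symmetry that $\ell$ avoids $t$. By (1), $g$ divides $\sigma_{zt}=z^2t$ modulo $\operatorname{Ann}G$. So (P1) gives $\deg z=\deg t=3$.

Let $x$ be their inner neighbour, and let $t'$ be the other outer neighbour of $t$. The graph $G'=G-\{z,t\}$ has spine $sxt'$, and
$$P_G=\pm P_{G'}(t-x)(t-t')\cdot(z-s)(z-x)(z-t).$$

Eliminate $z$ from $g(z-s)(z-x)(z-t)$. We claim that, modulo $(s^3,t^3)$, the ideal of coefficients contains $stx^2$ and $st^2x$. For $g=z^2$ this holds because $-stx$ is a coefficient. For $g=st$, the coefficients are, up to sign, $st$ times the elementary symmetric polynomials $E_1,E_2,E_3$ in $s,x,t$. The claim then follows from
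$$E_1^2-2E_2=x^2+s^2+t^2,\qquad E_2-sE_1=tx-s^2.$$

Now eliminate $t$. The coefficients of $t^2$ in $stx^2(t-x)(t-t')$ and $st^2x(t-x)(t-t')$ are $-sx^2(x+t')$ and $sx^2t'$. Cancelling $x^2$ gives
$$s(x+t')\ell,\quad st'\ell\ \in\operatorname{Ann}G'.$$
This contradicts (P4) for $G'$. ∎

### Proof of (P4)

Suppose both products belong to $\operatorname{Ann}G$.

First let $r\ge2$. If $\ell$ is supported in $H_2\cup\dots\cup H_r$, peel $H_1$. This replaces $\lambda$ by $y_1$ or $y_1+z$ in both products. Otherwise $\ell$ is supported in $H_1$, and we peel $H_r$. This replaces the factors $z,t$ by $z,\ y_{r-1}+z$. In either case we contradict (P4) for a smaller graph.

Next let $G$ be a triangle. By Lemma 6(b) we may work in $A_{st}$. There $\lambda$ and $\ell$ are nonzero linear forms, so $\lambda\ell\ne0$ by Lemma 5(b). Since $z$ and $t$ span the linear forms, Lemma 5(a) shows that they cannot both annihilate $\lambda\ell$.

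Finally let $G$ be an atom. If $\lambda=s$, we contradict (P3), so $\lambda=s+z$. By (1), $\lambda z\equiv-s^2$, and hence $s^2\ell\in\operatorname{Ann}G$.

If $\ell$ is not a multiple of $s$, delete its $s$-term, using $s^3\in J_G$. The result contradicts (P3) for the outer path with middle vertex $s$. If $\ell$ is a multiple of $s$, then $\lambda ts\equiv-z^2t$ belongs to $\operatorname{Ann}G$, contradicting Lemma 6(a). ∎

### Proof of (P5)

If $r=1$, then $G$ is an atom, and the statement follows from (P3) because $J'\subseteq J_G$.

Let $r\ge2$, and suppose $st\ell P_G\in J'$. By symmetry we may assume that $\ell$ is supported in $G'=H_1\cup\dots\cup H_{r-1}$. Put $y=y_{r-1}$. Applying (E) and (2) to $H_r$ gives
$$s\ell P_{G'}\cdot t(t-z)(t-y)\in J'.$$
Eliminating $t$ shows that $s(z+y)\ell P_{G'}$ and $szy\ell P_{G'}$ lie in $J'$. The first relation implies $s(z+y)\ell\in\operatorname{Ann}G'$. Cancelling $z$ in the second gives $sy\ell\in\operatorname{Ann}G'$. Together they contradict (P4) for $G'$. ∎

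### Proof of (P6)

Suppose both products belong to $\operatorname{Ann}G$. By (P1), $p$ and $q$ have degree 3. Let $z$ be their inner neighbour, and let $tpqb$ be a path on $C$. The graph $G'=G-\{p,q\}$ has spine $tzb$. Eliminating $p,q$ and cancelling $z^2$ gives $tbp',\ tbq'\in\operatorname{Ann}G'$.

Let $H$ be the piece of $G'$ containing $p'q'$, and let $szs'$ be the path through $z$ on its outer cycle. Peeling the pieces on both sides of $H$ gives
$$\lambda\mu p',\quad\lambda\mu q'\ \in\operatorname{Ann}H,$$
where $\lambda\in\{s,s+z\}$ and $\mu\in\{s',s'+z\}$.

If $H$ is a triangle, then $\lambda\mu$ is a nonzero quadratic form in $A_{p'q'}$ annihilated by both $p'$ and $q'$. This contradicts Lemma 5(a).

If $H$ is an atom, then $s$ and $s'$ are non-adjacent, so we may assume that $s\notin\{p',q'\}$. Modulo $\operatorname{Ann}H$, we have $\sigma_{zs}\equiv z^2\lambda$, and $\mu$ divides $z^2$. Thus $\sigma_{zs}p'$ and $\sigma_{zs}q'$ both belong to $\operatorname{Ann}H$, contradicting (P6) for $H$. ∎

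### Proof of (P7)

Suppose $II'\subseteq\operatorname{Ann}G$. By Lemma 5(a), two ideals of one algebra $A_e$ whose dimensions sum to at least 7 have a nonzero product, and this product contains $\sigma_e$. Together with Lemma 6, this gives a contradiction when $e=e'$ or when $G$ is a triangle.

If $G$ has a chord, apply Lemma 7(a) when $e$ and $e'$ lie on the same side of it, and Lemma 7(b) otherwise. Either way we contradict (P7) for a smaller graph. So $G$ is an atom.

If $e=az$ and $e'=zb$, then $a-b\in T(G;azb)$ by (P2). Eliminating all other vertices reduces the problem to the triangle $azb$, which is already settled.

It remains to treat disjoint edges $e=pq$ and $e'=p'q'$. By symmetry assume $\dim I\le\dim I'$, so that $\dim I'\ge4$. We apply Lemma 5.

- If $\dim I'=6$, then $1\in I'$ and $\sigma_{pq}\in I$. This contradicts Lemma 6(a).
- If $\dim I'=5$, then $p',q'\in I'$ and $\sigma_{pq}\in I$. This contradicts (P6).
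- If $\dim I'=4$, then $I'$ contains a nonzero linear form. Also $\dim I\ge3$, so $p^2\in I$. This contradicts (P3). ∎

This proves Proposition 9. By Lemma 8, Theorem 3 follows.

## 5. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** Choose edges $e\ni u$ and $e'\ni v$ of $C$. The ideals $(u)\subseteq A_e$ and $(v)\subseteq A_{e'}$ both have dimension 4. By Theorem 3, $uvP_G$ contains an admissible monomial. Dividing it by $uv$ proves the first assertion. The online statement follows from [9].

For the last assertion, take $e=uu'$ and the three-dimensional ideal $(u^2,u'^2)$. Theorem 3 shows that $u^2vP_G$ or $u'^2vP_G$ contains an admissible monomial. ∎

**Proof of Theorem 2.** Identify the colours with distinct real numbers, and write $e=pq$, so that $X\subseteq\mathbb R^2$.

The top-degree homogeneous parts of the polynomials vanishing on $X$ span a homogeneous ideal $M\subseteq\mathbb R[p,q]$. For each $d$, consider the polynomials of degree at most $d$ modulo those vanishing on $X$. This space has the same dimension as the part of $\mathbb R[p,q]/M$ of degree at most $d$. Evaluation on $X$ shows that this dimension is at most $|X|$. Hence the image $I$ of $M$ in $A_e$ satisfies $\dim I\ge6-|X|$.

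Define $I'\subseteq A_{e'}$ from $X'$ in the same way. Then $\dim I+\dim I'\ge7$. By Theorem 3 and bilinearity, there are polynomials $F$ and $F'$, vanishing on $X$ and $X'$ respectively, whose top-degree parts $f,f'$ satisfy $ff'P_G\notin J_G$.

Thus $FF'P_G$ has a monomial of maximum degree whose exponent at every vertex $v$ is less than $|L(v)|$. The Combinatorial Nullstellensatz [1] states that such a polynomial is nonzero at some point of $\prod_vL(v)$. That point is a proper $L$-colouring avoiding $X$ and $X'$, which proves part 1.

For part 2, form a bipartite graph whose sides are the colourings of $e$ and the colourings of $e'$. Join two of them when they are restrictions of one $L$-colouring of $G$. By part 1, this graph has no vertex cover of size at most 5. By König's theorem it has a matching of size 6. ∎

## 6. Proof of Proposition 4

Let $G$ have outer cycle $u\,a\,x\,y\,b\,h$, a chord $ah$, and one inner vertex $w$ adjacent to $a,x,y,b,h$.

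**Colourability.** Colour $u$. Each vertex of the path $ahb$ retains at least two colours, so the path has at least two colourings.

Suppose a colouring $\phi$ of this path does not extend to the triangle $xyw$. Then $x,y,w$ must all retain the same set $M$ of exactly two colours. Consequently
$$L(x)=M\cup\{\phi(a)\},\quad L(y)=M\cup\{\phi(b)\},\quad L(w)=M\cup\{\phi(a),\phi(h),\phi(b)\},$$
where $\phi(a),\phi(h),\phi(b)$ are distinct and lie outside $M$. It follows that $M=L(x)\cap L(y)$, and so the lists determine $\phi$. At most one colouring of the path therefore fails to extend, and $G$ is colourable.

**The polynomial.** Eliminate $W=\{x,y,w\}$ from
$$(x-a)(x-w)(x-y)(y-w)(y-b)\cdot(w-a)(w-h)(w-b).$$
By (8) and symmetry, the coefficient of $x^2y^2w^4$ is zero, and the coefficients of $xy^2w^4$, $x^2yw^4$ and $x^2y^2w^3$ are $\pm(a+h)$, $\pm(b+h)$ and $\pm(a-b)$. Every other $W$-coefficient is homogeneous of degree at least 2.

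For every $W$-coefficient $c$ we have
$$(a-h)(h-b)\,c\in(a^2,h^2,b^2).$$
For $c=a+h$ and $c=b+h$, the product has a difference of squares as a factor. The case $c=a-b$ follows by subtraction. In the remaining cases the product has degree at least 4 in three variables, so each of its monomials contains a square.

By (E), $ahb\in\operatorname{Ann}G$. The triangle $uah$ has only outer vertices, so Lemma 6(b) and the relation $a^2+ah+h^2\equiv0$ give
$$u^2\equiv(a+h)^2\equiv ah\pmod{\operatorname{Ann}G}.$$
Hence $u^2b\in\operatorname{Ann}G$. This says precisely that $P_G$ has no admissible monomial with exponent 0 at $u$ and exponent at most 1 at $b$. ∎
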